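\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Na}{\operatorname{Na}}
\newcommand{\Kr}{\operatorname{Kr}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\co}{\boldsymbol c}
\newcommand{\fD}{\boldsymbol f(D)}

\begin{document}

\title[Nagata rings and Kronecker function rings]{Nagata rings, Kronecker function rings and submodules whose closure avoids $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2003, Fontana and Loper proved three theorems on a semistar operation $\star$ of a domain $D$. They describe the maximal ideals of the Nagata ring, the $\tilde\star$-valuation overrings of $D$, and the contractions to $D$ of the maximal ideals and valuation overrings of the Kronecker function ring. We derive all three from one short lemma on submodules that are maximal among those whose closure avoids $1$. Inside $D$, these submodules are the primes that govern the Nagata ring. Inside the quotient field, they are maximal ideals of valuation rings. The proofs use only Zorn's lemma and elementary facts on localizations and valuation rings.
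\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be an integral domain with quotient field $K$, and let $\co(f)$ be the $D$-module generated by the coefficients of $f\in K[X]$. Krull's Kronecker function rings \cite{Kr} and Kang's Nagata rings \cite{Ka} both extend to an arbitrary semistar operation $\star$ in the sense of Okabe and Matsuda \cite{OM}. The resulting rings \cite{FL1,FL3} are
\begin{align*}
\Na(D,\star)&:=\{f/g \mid f,g\in D[X],\ \co(g)^\star=D^\star\},\\
\Kr(D,\star)&:=\{f/g \mid f,g\in D[X],\ g\ne0,\ (\co(f)\co(h))^\star\subseteq(\co(g)\co(h))^\star\\
&\hspace{6cm}\text{for some } 0\neq h\in D[X]\}.
\end{align*}
They are tied to two further semistar operations, $\tilde\star$ and $\star_a$ respectively.

Fontana and Loper describe their ideal structure in Theorems 3.8, 3.9 and 4.3 of \cite{FL3}. The proof of Theorem 3.9 uses ultrafilter limits of primes, after \cite{CLT}. The proof of Theorem 4.3 imports the theory of $\Kr(D,\star)$ from \cite{FL1,FL2}: it is a B\'ezout domain, it induces $\star_a$, and its valuation overrings correspond to the $\star$-valuation overrings of $D$. Classically, that theory starts from the Dedekind--Mertens lemma \cite[Section 32]{G}.

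We prove all three theorems in full, without these tools. Call a submodule of $K$ \emph{small} if $1$ is not in its closure. Krull's argument that maximal implies prime shows that a maximal small ideal of $D$ is prime. Our observation is that the same argument works for a maximal small submodule $M$ of $K$, provided that one can cancel the module $D+xD$. The operation $\star_a$ allows this, and $M$ is then the maximal ideal of the valuation ring $(M:M)$. The valuation rings are thus obtained first and directly, and the properties of $\Kr(D,\star)$ are read off from them.

Here is the relation to earlier work. The operation $\star_a$ goes back to Pr\"ufer \cite{P}, Lorenzen \cite{L} and Jaffard \cite{J}, and its description by valuations (Corollary \ref{cor:intersection}) is essentially Lorenzen's theorem. The proofs of that description known to us go through a function ring \cite[Remark 4.4]{FL4}, through a lattice-ordered group or its positive cone \cite{L,HK1}, or through adjoining the powers of $x$ and of $x^{-1}$ in turn; see \cite{N} for the history. The closest work is \cite{CLN}. Our two uses of cancellation are relatives of the axioms $(P_2)$ and $(P_5)$ there, which are deduced from cancellation by passing to a Grothendieck group. The idea of recovering a valuation ring from a maximal set avoiding $1$ occurs in Harrison's theory of primes \cite{Ha}.

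What we offer is the common lemma and the direct route from it to the Kronecker theorem, where the saving is largest. On the Nagata side we only shorten familiar arguments. The concatenation of polynomials is classical (\cite[Proposition 33.1]{G}, \cite[Proposition 2.1]{Ka}). An ultrafilter-free proof of \cite[Theorem 3.9]{FL3} can also be assembled from \cite[Lemma 4.2(9)]{FL4} and the fact that $\tilde\star$ is of finite type with the same quasi-maximal ideals as $\star_f$. Our proof does not need that fact.

Section 2 contains the definitions and the lemma. Section 3 proves Theorems 3.8 and 3.9 of \cite{FL3}, together with its Proposition 3.1. Section 4 proves its Theorem 4.3. Section 5, which is not needed for these theorems, recovers the links with $\tilde\star$, $\star_a$ and minimal valuation overrings stated in the introduction of \cite{FL3}. No result of the papers cited above is assumed.

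\section{Background and the basic lemma}

A \emph{submodule} is a $D$-submodule of $K$, and $\fD$ is the set of nonzero finitely generated submodules. A \emph{semistar operation} is an extensive, monotone, idempotent map $E\mapsto E^\star$ on the nonzero submodules such that $(zE)^\star=zE^\star$ for $0\ne z\in K$. We put $0^\star:=0$. The last axiom gives
\begin{equation}\label{eq:product}
E^\star G\subseteq (EG)^\star\quad\text{for all submodules }E,G.
\end{equation}
The operation is \emph{trivial} if $D^\star=K$. Setting $E^{\star_f}:=\bigcup\{F^\star\mid F\in\fD,\ F\subseteq E\}$ defines a semistar operation that agrees with $\star$ on $\fD$, and $\star$ is \emph{of finite type} if $\star=\star_f$.

A \emph{quasi-$\star$-ideal} is a nonzero ideal $I$ of $D$ with $I^\star\cap D=I$, and a \emph{quasi-$\star$-prime} is one that is prime. The set of maximal proper quasi-$\star$-ideals is denoted by $\cM(\star)$. A \emph{$\star$-valuation overring} is a valuation overring $V$ of $D$, possibly $K$, with $F^\star\subseteq FV$ for all $F\in\fD$.

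For a local overring $(T,\mathfrak n)$ put $T(X):=T[X]_{\mathfrak n[X]}$. Every denominator has a unit coefficient, so comparing coefficients gives
\begin{equation}\label{eq:contract}
ET(X)\cap K=ET\quad\text{for every submodule }E.
\end{equation}

Let $*$ be a semistar operation of finite type. A submodule $E$ is \emph{$*$-small} if $1\notin E^*$. By finite type, \emph{$E$ is $*$-small if and only if all its finitely generated submodules are}. We shall also consider the cancellation property
\begin{equation}\tag{C}
H\subseteq (EH)^*\ \Longrightarrow\ 1\in E^*\qquad(H\in\fD,\ E\text{ a submodule}).
\end{equation}

\begin{lemma}\label{lem:basic}
Let $*$ be of finite type. Let $A=D$, or let $A=K$ and assume \textup{(C)}. Every $*$-small submodule of $A$ lies in a maximal one. For each maximal one $M$, the set $A\setminus M$ is multiplicatively closed.
\end{lemma}

\begin{proof}
The first assertion is Zorn's lemma. Suppose that $x,y\in A\setminus M$ and $xy\in M$, and put $H:=D+xD$. By maximality, $1$ lies in both $(M+yD)^*$ and $(M+xD)^*$. Hence
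\[
x\in(xM+xyD)^*\subseteq(MH)^*,\qquad\text{and then}\qquad 1\in(M+xD)^*\subseteq(MH)^*.
\]
Thus $H\subseteq(MH)^*$. If $A=D$, then $H=D$; if $A=K$, apply (C). In both cases $1\in M^*$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:ideals}
Let $*$ be nontrivial and of finite type. Then $\cM(*)$ is the set of maximal $*$-small ideals of $D$. Its members are therefore prime, and an ideal is $*$-small if and only if it lies in one of them.
\end{corollary}

\begin{proof}
Proper quasi-$*$-ideals are small, and each nonzero small ideal $I$ lies in the proper quasi-$*$-ideal $I^*\cap D$. Nonzero small ideals exist: as $D^*\ne K$, some nonzero $d\in D$ has $d^{-1}\notin D^*$, and $dD$ is small. So the two families have the same maximal elements, and Lemma \ref{lem:basic} applies.
\end{proof}

\section{Semistar Nagata rings}

From now on $\star$ is a nontrivial semistar operation. (Nontriviality is implicit in \cite[Theorems 3.8 and 3.9]{FL3}, since otherwise $\cM(\star_f)$ is empty.) In this section, small means $\star_f$-small.

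Let $N(\star):=\{g\in D[X]\mid \co(g)^\star=D^\star\}$. These are the polynomials whose content is not small. By Corollary \ref{cor:ideals},
\[
N(\star)=D[X]\setminus\bigcup\{Q[X]\mid Q\in\cM(\star_f)\}.
\]
So $N(\star)$ is a saturated multiplicative set, and $\Na(D,\star)=D[X]_{N(\star)}$.

\begin{theorem}[{\cite[Proposition 3.1 and Theorem 3.8]{FL3}}]\label{thm:nagata}
The map
\[
Q\longmapsto Q\Na(D,\star)=QD_Q(X)\cap\Na(D,\star)
\]
is a bijection from $\cM(\star_f)$ onto $\Max(\Na(D,\star))$, whose inverse is contraction to $D$. The localization at $Q\Na(D,\star)$ is $D_Q(X)$, and so $\Na(D,\star)=\bigcap_{Q\in\cM(\star_f)} D_Q(X)$.
\end{theorem}

\begin{proof}
Let $\mathfrak a$ be an ideal of $D[X]$ disjoint from $N(\star)$. The ideals $\co(f)$ with $f\in\mathfrak a$ are small. They form a directed family, since $\co(f)+\co(g)=\co(f+X^ng)$ for $n>\deg f$. Their union is therefore a small ideal, and it lies in some $Q\in\cM(\star_f)$. Thus $\mathfrak a\subseteq Q[X]$.

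The pairwise incomparable primes $Q[X]$ are consequently the maximal ideals among those disjoint from $N(\star)$. Everything now follows by localizing, as $D[X]_{Q[X]}=D_Q(X)$.
\end{proof}

The operation $\tilde\star$ is given by $E^{\tilde\star}:=\bigcap_{Q\in\cM(\star_f)} ED_Q$. In \cite{FL3} the intersection is taken over all nonzero small primes, which gives the same module by Corollary \ref{cor:ideals}.

\begin{theorem}[{\cite[Theorem 3.9]{FL3}}]\label{thm:tilde}
Let $(V,M)$ be a valuation overring of $D$. Then $V$ is a $\tilde\star$-valuation overring if and only if $D_Q\subseteq V$ for some $Q\in\cM(\star_f)$.
\end{theorem}

\begin{proof}
If $D_Q\subseteq V$, then $F^{\tilde\star}\subseteq FD_Q\subseteq FV$ for all $F\in\fD$.

Conversely, let $V$ be a $\tilde\star$-valuation overring and put $P:=M\cap D$. If $F\in\fD$ and $F\subseteq P$, then $F^{\tilde\star}\subseteq FV\subseteq M$ avoids $1$. So $F$ lies in a member of $\cM(\star_f)$ and is small. Hence $P$ is small, $P\subseteq Q$ for some $Q\in\cM(\star_f)$, and $D_Q\subseteq D_P\subseteq V$.
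\end{proof}

The same proof works for any local overring $V$.

\section{Semistar Kronecker function rings}

By definition, $E^{\star_a}$ is the union of the modules $((FH)^\star:H^\star)$ over all $F,H\in\fD$ with $F\subseteq E$. Equivalently, $z\in E^{\star_a}$ if and only if $zH\subseteq(EH)^{\star_f}$ for some $H\in\fD$. By \eqref{eq:product}, such an $H$ can be replaced by $HH'$ for any $H'\in\fD$. Finitely many elements therefore admit a common $H$. It follows that $E^{\star_a}$ is a submodule and that, for $G\in\fD$,
\begin{equation}\label{eq:a}
G\subseteq E^{\star_a}\iff GH\subseteq(EH)^{\star_f}\ \text{ for some }H\in\fD.
\end{equation}
Every $H\in\fD$ is a scalar multiple of some $\co(h)$ with $h\in D[X]$. So the definition of the Kronecker function ring reads
\begin{equation}\label{eq:kr}
\Kr(D,\star)=\{f/g\mid f,g\in D[X],\ g\neq0,\ \co(f)\subseteq\co(g)^{\star_a}\}.
\end{equation}
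We do not assume that this set is a ring. The next lemma is standard, and we include its proof for completeness.

\begin{lemma}\label{lem:a}
The map $\star_a$ is a semistar operation of finite type that satisfies \textup{(C)}, and $E^{\star_f}\subseteq E^{\star_a}$ for every submodule $E$.
\end{lemma}

\begin{proof}
Taking $H=D$ gives the inclusion. Only idempotence and (C) are not immediate. If $z\in(E^{\star_a})^{\star_a}$, then $zH\subseteq(GH)^{\star_f}$ for some $G,H\in\fD$ with $G\subseteq E^{\star_a}$. Choose $H'\in\fD$ with $GH'\subseteq(EH')^{\star_f}$. By \eqref{eq:product}, $zHH'\subseteq(EHH')^{\star_f}$, so $z\in E^{\star_a}$. If $H\subseteq(EH)^{\star_a}$, then \eqref{eq:a} gives $HH'\subseteq(EHH')^{\star_f}$ for some $H'\in\fD$, so $1\in E^{\star_a}$.
\end{proof}

In the rest of this section, small means $\star_a$-small. We now apply Lemma \ref{lem:basic} with $A=K$.

\begin{proposition}\label{prop:valuation}
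If $M$ is a maximal small submodule of $K$, then $V:=(M:M)$ is a $\star$-valuation overring of $D$ with maximal ideal $M$.
\end{proposition}

\begin{proof}
Clearly $V$ is an overring of $D$. For $0\ne x\in K$ we have
\begin{equation}\label{eq:inverse}
x\notin V\iff x^{-1}\in M.
\end{equation}
Indeed, if $m\in M$ and $xm\notin M$, then $x^{-1}(xm)\in M$ forces $x^{-1}\in M$ by Lemma \ref{lem:basic}. The converse holds because $1\notin M$.

The module $H:=D+xD$ satisfies $H\subseteq(xD+x^{-1}D)H$. By (C), $xD+x^{-1}D$ is not small, so $x$ and $x^{-1}$ are not both in $M$. Now \eqref{eq:inverse} says that $V$ is a valuation ring with maximal ideal $M$.

Finally, let $F\in\fD$ and $z\in K\setminus FV$. By \eqref{eq:inverse}, $z^{-1}F\subseteq M$. So $z^{-1}F$ is small, and $z\notin F^\star$. Thus $F^\star\subseteq FV$.
\end{proof}

Let $\cV$ be the set of $\star$-valuation overrings of $D$.

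\begin{corollary}\label{cor:intersection}
For every submodule $E$ we have $E^{\star_a}=\bigcap_{V\in\cV}EV$. Moreover, $\Kr(D,\star)=\bigcap_{V\in\cV}V(X)$, an intersection of valuation rings of $K(X)$.
\end{corollary}

\begin{proof}
If $z\in E^{\star_a}$ and $V\in\cV$, then $zH\subseteq(FH)^\star\subseteq FHV$ for some $F,H\in\fD$ with $F\subseteq E$. As $HV$ is principal, $z\in EV$. If $z\notin E^{\star_a}$, then $z^{-1}E$ lies in a maximal small submodule $M$. For $V:=(M:M)\in\cV$ we get $z^{-1}EV\subseteq M$, so $z\notin EV$.

Let $V$ be any valuation overring, and let $f,g\in K[X]$ be nonzero. Write $\co(f)V=aV$ and $\co(g)V=bV$. Then $f/a$ and $g/b$ are units of $V(X)$, so $f/g$ is a unit times $a/b$. By \eqref{eq:contract}, $V(X)$ is a valuation ring, and $f/g\in V(X)$ if and only if $\co(f)\subseteq\co(g)V$. Intersect over $V\in\cV$ and use \eqref{eq:kr}.
\end{proof}

In particular, $\Kr(D,\star)$ is a ring containing $D[X]$.

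\begin{theorem}[{\cite[Theorem 4.3]{FL3}}]\label{thm:kronecker}
Let $\star$ be a nontrivial semistar operation of $D$.
\begin{enumerate}
\item Let $(W,N)$ be a valuation overring of $\Kr(D,\star)$ other than $K(X)$. Put $N_0:=N\cap D$ and $N_1:=N\cap D[X]$.
\begin{enumerate}
\item We have $N_1=N_0[X]$. Also $N\cap R=N_0R=N_1R$, both for $R=\Na(D,\star)$ and for $R=\Na(D,\star_a)$.
\item The ideal $N_0$ is a quasi-$\star_a$-prime, and hence a quasi-$\star_f$-prime.
\end{enumerate}
\item Every quasi-$\star_a$-prime lies in some $Q\in\cM(\star_a)$ of the form $N\cap D$, where $(W,N)$ is a valuation overring of $\Kr(D,\star)$.
\item Every $Q\in\cM(\star_a)$ is the contraction of a maximal ideal of $\Kr(D,\star)$.
\item For every $Q\in\cM(\star_a)$, some $\star$-valuation overring dominates $D_Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\star_a$ is trivial, then $\Kr(D,\star)=K(X)$ and all statements are vacuous. Assume that it is not. For any ideal $\mathfrak a$ of $\Kr(D,\star)$ and $I:=\mathfrak a\cap D$, we claim that
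\begin{equation}\label{eq:ideal}
\mathfrak a\cap D[X]=I[X]\qquad\text{and}\qquad I^{\star_a}\cap D=I.
\end{equation}
If $0\ne f\in\mathfrak a\cap D[X]$ and $a\in\co(f)^{\star_a}\cap D$, then $a=(a/f)f\in\mathfrak a$ by \eqref{eq:kr}. Letting $a$ run through the coefficients of $f$ gives the first equality. The second follows because each finitely generated subideal of $I$ is $\co(f)$ for some $f\in I[X]$.

(1) Apply \eqref{eq:ideal} to $N\cap\Kr(D,\star)$. Clearing a denominator in a nonzero element of $N$ shows that $N_1\ne0$, so $N_0\ne0$. This gives (b) and $N_1=N_0[X]$. By \eqref{eq:kr}, both rings $R$ lie in $\Kr(D,\star)$. They are rings of fractions of $D[X]$, so $N\cap R=N_1R=N_0R$.

(4) Enlarge $Q$ to a maximal small submodule $M$ of $K$. The ideal $M\cap D$ is small and contains $Q$, so it equals $Q$. Hence the ring $V$ of Proposition \ref{prop:valuation} dominates $D_Q$.

(2) A quasi-$\star_a$-prime is small, so it lies in some $Q\in\cM(\star_a)$. Take $W:=V(X)$, with $V$ as in (4).

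(3) The ideal $Q\Kr(D,\star)$ lies in the maximal ideal of this $W$, so it lies in a maximal ideal $\mathfrak m$ of $\Kr(D,\star)$. By \eqref{eq:ideal}, $\mathfrak m\cap D$ is small. It contains $Q$, so it equals $Q$.
\end{proof}

\section{The operations $\tilde\star$ and $\star_a$}

We finish with two known complements. The first says that each function ring induces its operation.

\begin{corollary}
For every submodule $E$,
\[
E^{\tilde\star}=E\Na(D,\star)\cap K\qquad\text{and}\qquad E^{\star_a}=E\Kr(D,\star)\cap K.
\]
Moreover, $\tilde\star$ is of finite type, $\cM(\tilde\star)=\cM(\star_f)$ and $\Na(D,\tilde\star)=\Na(D,\star)$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:nagata}, $E\Na(D,\star)=\bigcap_Q ED_Q(X)$. So \eqref{eq:contract} gives the first formula, which shows that $\tilde\star$ is of finite type. An ideal is $\tilde\star$-small exactly when it lies in some $Q\in\cM(\star_f)$, that is, when it is $\star_f$-small. This gives the last two equalities.

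If $0\ne z\in E^{\star_a}$, choose $f\in K[X]$ with $\co(f)\subseteq E$ and $z\in\co(f)^{\star_a}$. Then $z=f\cdot(z/f)\in E\Kr(D,\star)$. The reverse inclusion follows from Corollary \ref{cor:intersection} and \eqref{eq:contract}.
\end{proof}

The second completes the parallel between the two rings. Its proof begins with the usual argument for function rings (cf.\ \cite[Section 32]{G}, \cite{HK2}).

\begin{corollary}
There are natural bijections between the maximal ideals of $\Kr(D,\star)$, the minimal $\star$-valuation overrings of $D$, and the maximal $\star_a$-small submodules of $K$.
\end{corollary}

\begin{proof}
Let $\mathfrak p$ be a prime of $R:=\Kr(D,\star)$, and put $V:=R_{\mathfrak p}\cap K$. For $0\ne f=\sum a_iX^i\in K[X]$, all $a_i/f$ lie in $R$, and $\sum(a_i/f)X^i=1$. So $a/f$ is a unit of $R_{\mathfrak p}$ for some coefficient $a$, and $\co(f)^\star\subseteq aV$ by \eqref{eq:kr}. Taking $f=1+xX$ shows that $V$ is a valuation ring, and then $V\in\cV$. Each such $f/a$ is a unit of both $R_{\mathfrak p}$ and $V(X)$, so $R_{\mathfrak p}=V(X)$.

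Conversely, for $V\in\cV$ the ring $V(X)$ dominates some $R_{\mathfrak p}$. The latter is a valuation ring of $K(X)$, so the two are equal. Hence $\mathfrak p\mapsto R_{\mathfrak p}\cap K$ is an order-reversing bijection from $\operatorname{Spec}(R)$ onto $\cV$, with order-reversing inverse. This gives the first bijection.

Passing from valuation rings to their maximal ideals also reverses inclusions. The maximal ideal of each $V\in\cV$ is $\star_a$-small by Corollary \ref{cor:intersection}, so Proposition \ref{prop:valuation} gives the second bijection.
\end{proof}

\end{document}
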